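\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PA}{\operatorname{P\!A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{A short proof of the asymptotic diameter\\ of the preferential attachment model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Du, Gong, Li and Zhu proved that the preferential attachment graph with parameters $m\ge2$ and $\delta>0$ has diameter $(1+o(1))\log_\nu n$ with high probability, where $\nu$ is the growth rate of its local limit. We give a short proof of this theorem. Like theirs, it starts from the typical-distance theorem of van der Hofstad and Zhu, and we quote no other result. Their main technical step, a uniform estimate on the growth of neighborhoods, is not needed: connectivity takes its place once the sprinkling is repeated at a bounded number of time scales.
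\end{abstract}

\section{Introduction}

In the \emph{preferential attachment model} $\PA_n^{(m,\delta)}$, vertices $1,\dots,n$ arrive in order. Each newcomer sends $m$ edges to earlier vertices, and an edge selects a vertex with probability proportional to its degree plus $\delta$ (see Definition~\ref{def-model}). For $m\ge2$ and $\delta>0$, set
\begin{equation}\label{eq-nu}
\nu=\frac{2}{\delta}\Big(m(m+\delta)+\sqrt{m(m-1)(m+\delta)(m+\delta+1)}\Big)>1\,.
\end{equation}
This number is the exponential growth rate of the local weak limit of the model \cite{HHR23}. The purpose of this note is to give a simpler proof of the following result of Du, Gong, Li and Zhu \cite[Theorem~1.1]{DGLZ25}.

\begin{theorem}\label{thm-main}
Let $m\ge2$ and $\delta>0$ be fixed, and let $G_n\sim\PA_n^{(m,\delta)}$. Then
\[
\frac{\diam(G_n)}{\log_\nu n}\longrightarrow1\quad\text{in probability as }n\to\infty\,.
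\]
\end{theorem}

\subsection{Background and related work}

Preferential attachment was proposed in \cite{BA99} to explain power-law degrees in real networks. Distances in this model and its close variants depend strongly on the parameters. For $m=1$ the graph is a tree of logarithmic height \cite{Pit94}. For $m\ge2$, the diameter has order $\log\log n$ when $-m<\delta<0$ \cite{DHH10,CGH19}, is asymptotic to $\log n/\log\log n$ when $\delta=0$ \cite{BR04}, and has order $\log n$ when $\delta>0$ \cite{DHH10}. In the last regime, van der Hofstad and Zhu determined the distance between two random vertices.

\begin{proposition}[Theorem 1.1 of \cite{HZ25}]\label{prop-typical}
Let $m\ge2$ and $\delta>0$ be fixed, let $G_n\sim\PA_n^{(m,\delta)}$, and let $o_1,o_2$ be uniform vertices, independent of each other and of $G_n$. Then $\dist_{G_n}(o_1,o_2)/\log_\nu n\to1$ in probability as $n\to\infty$.
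\end{proposition}

This gives the lower bound in Theorem~\ref{thm-main}. It says nothing about the worst pair of vertices, and the problem solved in \cite{DGLZ25} is to pass from most pairs to all pairs. We take the same proposition as our starting point.

The argument of \cite{DGLZ25} first shows that every ball of radius $O((\log n)^{2/3})$ contains at least $(\log n)^4$ vertices. This step counts collisions in a breadth-first search running backward in time. It relies on conditional edge probabilities derived from the P\'olya urn representation, and on an earlier $O(\log n)$ bound for the diameter. The last vertices to arrive are then used as ``sprinkling'' to link these balls to typical vertices, and a second backward search handles the last vertices themselves. Growth of balls can also be read off from expansion, such as the conductance bound of Sly and Yang \cite[Section~2]{SY26}, whose proof is a union bound over cuts.

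\subsection{Proof strategy}

We only use that a ball of radius $k=\lceil\varepsilon\log n\rceil$ in a connected graph has at least $k$ vertices. With balls this small, sprinkling between times $N$ and $4N$ joins two given vertices by a short path except with probability $2n^{-\varepsilon/64}$, which is too large for a union bound over pairs. However, Proposition~\ref{prop-typical} applies again at times $4N,16N,\dots$, and each of these times offers a new attempt. After $J=\lceil192/\varepsilon\rceil$ attempts the failure probability is $O(n^{-3})$. This settles all pairs among the first $4^{-J}n$ vertices.

Since $J$ does not depend on $n$, these old vertices form a positive fraction of the graph. A first moment bound then shows that every other vertex reaches them within $k$ steps, simply by following first edges. All conditioning in the proof is on the past of the process, so the attachment rule can be applied directly. The error term obtained is $o(\log n)$, as the theorem requires. We do not recover the finer $O((\log n)^{2/3})$ gap between median distance and diameter that the argument of \cite{DGLZ25} provides.

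Two ingredients are borrowed. The two-stage sprinkling through well-placed vertices, which forms a single attempt below, comes from \cite[Section~3]{DGLZ25}; late vertices also serve as connectors in \cite{DHH10}. Counting paths by first moments is standard for this model, see \cite{BR04,DHH10} and, for monotone paths, \cite{LMS19}. The simplification comes from repeating the attempt across scales, which removes the need for any growth estimate.

\subsection{Model definition and notation}

Write $[t]=\{1,\dots,t\}$. The following is the model of both \cite{DGLZ25} and \cite{HZ25}.

\begin{definition}\label{def-model}
The graph $G_2$ has vertex set $[2]$ and $m$ parallel edges. For $t\ge3$, we form $G_t$ from $G_{t-1}$ by adding the vertex $t$ and joining it successively to vertices $p_1(t),\dots,p_m(t)\in[t-1]$. The \emph{weight} of a vertex is its current degree plus $\delta$. Given all earlier choices, $p_i(t)$ equals $x\in[t-1]$ with probability the weight of $x$ divided by
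\begin{equation}\label{eq-total}
W_{t,i}=2m(t-2)+(i-1)+\delta(t-1)\,,
\end{equation}
which is the total weight of $[t-1]$ at that moment. The law of $G_n$ is $\PA_n^{(m,\delta)}$.
\end{definition}

Edges keep their labels, so conditioning on $G_t$ means conditioning on the whole history up to time $t$. We abbreviate $\dist_{G_t}$ to $\dist_t$, and put $\dist_t(u,B)=\min_{b\in B}\dist_t(u,b)$. Each $G_t$ is connected and has minimum degree at least $m$, and distances can only decrease as $t$ grows. Throughout, $m\ge2$ and $\delta>0$ are fixed.

\section{Every vertex is close to an old vertex}

We need one lower bound and one upper bound on attachment probabilities.

\begin{lemma}\label{lem-attach}
Let $t\ge3$ and $x\in[t-1]$.
\begin{itemize}
\item[\rm(a)] For each $i\in[m]$, given all earlier choices, $p_i(t)=x$ with probability at least $1/(2t)$.
\item[\rm(b)] If $x\ge2$, then $\PP[p_1(t)=x\mid G_x]\le1/x$.
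\end{itemize}
\end{lemma}

\begin{proof}
(a) The weight of $x$ is at least $m+\delta$, while $W_{t,i}\le2(m+\delta)t$ by \eqref{eq-total}.

(b) An edge added after time $x$ raises the weight $w$ of a vertex $y\in[x]$ by one with probability $w/W$, where $W$ is the deterministic total \eqref{eq-total}. It therefore multiplies the expected weight of every $y\in[x]$ by the same factor $1+1/W$. Hence the probabilities $\PP[p_1(t)=y\mid G_x]$, $y\in[x]$, are proportional to the weights in $G_x$. They sum to at most one, and the one with $y=x$ is the smallest, because $x$ has degree exactly $m$ in $G_x$.
\end{proof}

\begin{lemma}\label{lem-young}
For all integers $k\ge1$ and $2\le s\le n$,
\[
\PP\Big[\max_{v\in[n]}\dist_n(v,[s])>k\Big]\le\frac{n\,(n/s)^k}{k!}\,.
\]
\end{lemma}

\begin{proof}
If $\dist_n(v,[s])>k$, then applying $p_1$ to $v$ repeatedly gives vertices $v=x_k>\dots>x_0>s$ with $p_1(x_j)=x_{j-1}$ for all $j\in[k]$. Fix such a sequence of labels. The event $\{p_1(x_j)=x_{j-1}\}$ is determined by $G_{x_j}$, and by Lemma~\ref{lem-attach}(b) its probability given $G_{x_{j-1}}$ is at most $1/s$. So all $k$ events occur with probability at most $s^{-k}$. There are at most $\binom{n}{k+1}\le n^{k+1}/k!$ sequences.
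\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

Fix $\varepsilon>0$ and set
\[
M=(1+\varepsilon)\log_\nu n\,,\qquad k=\lceil\varepsilon\log n\rceil\,,\qquad J=\lceil192/\varepsilon\rceil\,,\qquad s=\lfloor4^{-J}n\rfloor\,.
\]
We take $n$ large enough that $s\ge k\ge2$. Our time scales are $N_j=4^js$ for $0\le j\le J$; all of them are at most $n$.

\begin{definition}
A vertex is \emph{central} in $G_N$ if its ball of radius $M$ in $G_N$ has at least $N/2$ vertices. The graph $G_N$ is \emph{good} if at least $N/2$ of its vertices are central.
\end{definition}

\begin{lemma}\label{lem-good}
With probability $1-o(1)$, all of $G_{N_0},\dots,G_{N_J}$ are good.
\end{lemma}

\begin{proof}
Let $N=N_j$. If $G_N$ is not good, then more than $N^2/4$ ordered pairs of its vertices are at distance greater than $M\ge(1+\varepsilon)\log_\nu N$. With $o_1,o_2$ uniform in $[N]$, Proposition~\ref{prop-typical} thus gives
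\[
\PP[G_N\text{ is not good}]\le4\,\PP\big[\dist_N(o_1,o_2)>(1+\varepsilon)\log_\nu N\big]=o(1)\,.
\]
The number of scales is fixed, so a union bound finishes the proof.
\end{proof}

\begin{lemma}\label{lem-attempt}
Let $N\ge k$, fix a realization of $G_N$, and let $u,v\in[N]$.
\begin{itemize}
\item[\rm(a)] If $B\subset[N]$ and $|B|\ge N/4$, then $\PP[\dist_{2N}(u,B)>k+2\mid G_N]\le e^{-k/64}$.
\item[\rm(b)] If $G_N$ is good, then $\PP[\dist_{4N}(u,v)>M+2k+4\mid G_N]\le2e^{-k/64}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $A$ be the ball of radius $k$ around $u$ in $G_N$. By connectivity, $|A|\ge k$. It suffices that some $t\in(N,2N]$ has $p_1(t)\in A$ and $p_2(t)\in B$. By Lemma~\ref{lem-attach}(a), given $G_{t-1}$, the vertex $t$ does so with probability at least
\[
\frac{|A|}{4N}\cdot\frac{|B|}{4N}\ge\frac{k}{64N}\,.
\]
All $N$ vertices therefore fail with probability at most $(1-\frac{k}{64N})^N\le e^{-k/64}$.

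(b) Apply (a) to $u$ and the set of central vertices of $G_N$. Except with probability $e^{-k/64}$, one of these vertices, say $x$, has $\dist_{2N}(u,x)\le k+2$. Condition on $G_{2N}$, take the smallest such $x$, and let $B$ be its ball of radius $M$ in $G_N$. Since $|B|\ge N/2=2N/4$, we may apply (a) at time $2N$ to $v$ and $B$. Except with a further probability $e^{-k/64}$, we get $\dist_{4N}(v,B)\le k+2$, and then $\dist_{4N}(u,v)\le(k+2)+M+(k+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix $u,v\in[s]$. For $0\le j\le J$, consider the event
\[
\mathcal F_j=\{G_{N_0},\dots,G_{N_j}\text{ are good}\}\cap\{\dist_{N_j}(u,v)>M+2k+4\}\,,
\]
which is determined by $G_{N_j}$. As distances only decrease, $\mathcal F_{j+1}\subset\mathcal F_j$. Lemma~\ref{lem-attempt}(b) then gives $\PP[\mathcal F_{j+1}]\le2e^{-k/64}\,\PP[\mathcal F_j]$, and hence
\[
\PP[\mathcal F_J]\le2^Je^{-Jk/64}\le2^Jn^{-3}\,.
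\]
We sum this over the at most $n^2$ pairs $u,v$ and use Lemma~\ref{lem-good} and $N_J\le n$. With probability $1-o(1)$,
\[
\dist_n(u,v)\le M+2k+4\qquad\text{for all }u,v\in[s]\,.
\]
Next, $n/s$ is bounded and $k\ge\varepsilon\log n$, so the bound in Lemma~\ref{lem-young} is at most $n\,(en/(sk))^k=o(1)$. Thus, with probability $1-o(1)$, every vertex of $G_n$ is also within distance $k$ of $[s]$, and
\[
\diam(G_n)\le M+4k+4=\big(1+\varepsilon+4\varepsilon\log\nu+o(1)\big)\log_\nu n\,.
\]
Since $\varepsilon>0$ is arbitrary, this is the required upper bound. The lower bound holds by Proposition~\ref{prop-typical}, because $\diam(G_n)\ge\dist_n(o_1,o_2)$.
\end{proof}

\end{document}
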